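\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\SH}{\op{SH}}
\newcommand{\DM}{\op{DM}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\Cone}{\op{Cone}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hii}{\mathcal{X}}
\newcommand{\whii}{\widetilde{\mathcal{X}}}
\newcommand{\sx}{\mathfrak{X}}
\newcommand{\wsx}{\widetilde{\mathfrak{X}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
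\newtheorem{defi}[prop]{Definition}
\newtheorem{que}[prop]{Question}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Closed points of the Morel--Voevodsky category\\ and pure symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the isotropic points of characteristic $2$ and infinite height are closed in the Balmer spectrum of the stable motivic homotopy category $\SH(k)$, for any field $k$ of characteristic not $2$. The same holds for $\MGL$-modules and for motives with integral or mod $2$ coefficients. The last case, in characteristic zero, is a theorem of Vishik. The isotropic Morava points of finite height are never closed. The main tool is a compact spectrum which vanishes exactly when a given pure symbol does.
\end{abstract}

\section{Introduction}

The closed points of the Balmer spectrum $\op{Spc}$ \cite{Bal} of a tensor triangulated category are its minimal prime ideals. For finite spectra in topology there is one for each prime $p$, detected by mod $p$ homology. For the category $\SH(k)$ of Morel and Voevodsky no such list is available, but there is a large family of candidates coming from {\it isotropic realisations}.

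These realisations were introduced for motives by Vishik \cite{Iso}. Given a prime $p$ and an extension $F/k$, one passes to the field $\wt{F}=F(t_1,t_2,\ldots)$ and kills the motives of {\it anisotropic} varieties, that is, of those whose closed points all have degree divisible by $p$. In characteristic zero, the compact motives killed in this way form a prime ideal $\fa_{p,F}$ \cite[Theorem 5.13]{INCHKm}. Du and Vishik \cite{DV} constructed analogous points $\fa_{(p,m),F}$ of $\op{Spc}(\SH(k)^c)$, for all heights $1\leq m\leq\infty$. The one of infinite height is the image of $\fa_{p,F}$.

Vishik proved in \cite[Theorem 3.7]{BSPS} that, for $k$ of characteristic zero, the points $\fa_{2,F}$ are closed in $\op{Spc}(\DM(k;\ff_2)^c)$. He used {\it reduced Rost motives} as test objects, together with his theorem that pure symbols detect $2$-isotropy \cite{VPS}. For arbitrary $p$, Gallauer \cite[Proposition 10.8]{Gal} showed that the images of isotropic points in the spectrum of Artin motives are closed.

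Closedness does not pass formally from motives to spectra, as the group $C_2$ shows. For complexes of permutation $\ff_2[C_2]$-modules, the fixed points define a closed point \cite{BG}. The test object here is the complex $\ff_2\to\ff_2[C_2]\to\ff_2$, which is the reduced Rost motive of $\{-1\}$ over $\mathbb{R}$. By Smith theory there is no such test object among finite $C_2$-spectra, and the image of our point in their Balmer spectrum is not closed \cite{BS}.

In this article we show that the obstruction disappears in $\SH(k)$. Our main result (Theorem \ref{main}) says that, {\it for any field $k$ of characteristic not $2$ and any extension $F/k$, the point $\fa_{(2,\infty),F}$ is closed in $\op{Spc}(\SH(k)^c)$}. More generally, the corresponding point is closed for modules over any {\it intermediate} ring spectrum, such as $\MGL$, $H\zz$ or $H\ff_2$. So the theorem contains that of \cite{BSPS}, and also extends it to odd characteristic. The condition on the height is sharp: no point $\fa_{(p,m),F}$ with $m<\infty$ is closed (Proposition \ref{finite-height}).

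The new test objects are the {\it reduced Rost spectra} $N_{\alpha}$. These are compact, and they vanish over exactly those fields where the pure symbol $\alpha$ does (Theorem \ref{rost-spectrum}). The reduced Rost motive is, up to shift, the cone of a homology class of the reduced \v{C}ech scheme of a norm variety. We do not realise this class by a map of spheres. Instead, we factor a power of it through a finite piece of the Eilenberg--MacLane spectrum. The cone of the resulting map has a larger rank at the isotropic point than where the class is invertible, and an idempotent of J.~Smith \cite[Appendix C]{Rav} turns the difference of ranks into a vanishing statement. This way of using such idempotents to compare two points of a Balmer spectrum is borrowed from Kuhn and Lloyd \cite{KL}. Compactness is then deduced from nilpotent completeness \cite{BO}.

In characteristic zero, reduced Rost spectra exist at odd primes as well. We do not prove closedness at those primes. We only reduce it to the odd analogue of \cite[Theorem 1.1]{VPS} -- see Remark \ref{odd}.

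Section \ref{two} contains the construction of reduced Rost spectra and a way to move them from an extension to the ground field. In Section \ref{three} we describe isotropic ideals in terms of them and prove the main results.

\section{Test spectra}
\label{two}

Fix a prime $p\neq\op{char}(k)$. The exponential characteristic of $k$ is inverted throughout. Then $\SH(k)$ is insensitive to purely inseparable extensions \cite{EK}, and we tacitly replace all base fields by their perfect closures. Compact objects of $\SH(k)$ are dualisable \cite[Appendix B]{LYZ}.

Put $H=H\ff_p$. We identify $\DM(k)=\DM(k;\ff_p)$ with the category of $H$-modules \cite{HKO}, and write $M=H\wedge-$ for the motivic functor and $T=M(\one)$ for the unit. Chow groups mod $p$ are denoted $\Ch$. For a compact $A$, we write $\la A\ra$ for the thick tensor ideal of compact objects generated by it. Put
$$
\Theta=\Cone(p)\wedge\Cone(\eta)\in\SH(k)^c .
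$$
Both $p$ and $\eta$ act nilpotently on $\Theta$, while $M(\Theta)$ is a sum of four Tate motives.

\begin{defi}
An $E_{\infty}$-ring $E\in\SH(k)$ equipped with an $E_{\infty}$-map $E\to H$ is called intermediate, if $E\in\SH(k)_{\geq 0}$ for the homotopy $t$-structure and the map $\pi_0(\one)\to\pi_0(E)$ of homotopy modules is surjective.
\end{defi}

Examples are $\one$, $\MGL$, $H\zz$ and $H$. The next statement is a simple case of the conservativity studied in \cite{Bac}.

\begin{lem}
\label{conserv}
Let $E$ be intermediate and $U$ be a compact $E$-module on which $p$ and $\eta$ are nilpotent. If $H\otimes_E U=0$, then $U=0$.
\end{lem}

\begin{proof}
The spectrum $U$ is bounded below. If it is non-zero, let $\pi$ be its lowest non-zero homotopy module. Since $\pi_0(H)=\pi_0(\one)/(p,\eta)$, the homotopy module of $H\otimes_EU$ in the same degree is $\pi/(p,\eta)\pi$. This is non-zero by nilpotence.
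\end{proof}

\subsection{Numerical realisations}

For a field $L$, the category $\DM(L)^c$ has the bounded Chow weight structure \cite{Bon2}. The weight complex functor $t:\DM(L)^c\to K^b(Chow(L))$ is conservative \cite{Bon} and symmetric monoidal \cite{Aok}. Passing to numerical motives, still with $\ff_p$-coefficients, we get a tensor triangulated functor
$$
\Phi_L:\DM(L)^c\longrightarrow K^b(Num(L)).
$$
We use the same symbol for its composition with restriction from a subfield. We call $L'/L$ {\it rational}, if $L'$ is the perfect closure of a purely transcendental extension of $L$. The following properties are standard.

\begin{itemize}
\item[(N1)] The kernel of $\Phi_L$ is prime. Indeed, by the Lefschetz formula in \'etale cohomology mod $p$, endomorphism rings in $Num(L)$ are finite and $\op{tr}(f^p)=\op{tr}(f)$. So nilpotent elements have trace zero and these rings are semi-simple. Thus $Num(L)$ is semi-simple and rigid with a simple unit, and has no tensor zero-divisors.
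\item[(N2)] $\Phi_L$ kills the motives of anisotropic smooth projective varieties.
\item[(N3)] A rational extension $L'/L$ does not change the groups $\Ch$ of $L$-varieties. So it preserves anisotropy and numerical triviality, and $\Phi_{L'}$ has the same kernel on $\DM(L)^c$ as $\Phi_L$.
\item[(N4)] In $K^b(Chow(L))$ and in $K^b(Num(L))$ there are no non-zero maps $T(b)[a]\to T$, unless $a=b=0$. So finite sums of Tate objects form a thick subcategory in each of them.
\end{itemize}

We say that a sum of objects $T(b)[a]$ has {\it size} $(u|v)$, if $a$ is even for $u$ of the summands and odd for $v$ of them. The symmetric group $S_r$ acts on the $r$-th tensor power of such a sum as it does on that of the super vector space $\ff_p^{u|v}$.

\begin{lem}[J.~Smith, cf.\ {\cite[Appendix C]{Rav}}]
\label{smith}
For any $u,v\geq 0$, there are $r\geq 1$ and an idempotent $e\in\zz_{(p)}[S_r]$ such that
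$$
e\cdot(\zz_{(p)}^{u|v})^{\otimes r}=0\qquad\text{and}\qquad e\cdot(\ff_p^{u+1|v+1})^{\otimes r}\neq 0 .
$$
\end{lem}

\begin{proof}
Put $l=u+\lfloor v/(p-1)\rfloor+1$ and let $\lambda$ be the partition with rows $(p-1)l,\,(p-1)(l-1),\ldots,\,p-1$. A box with arm length $q(p-1)+j$, where $0\leq j\leq p-2$, has leg length $q$. So its hook length is $qp+j+1$, which is prime to $p$. Hence the Young symmetriser of $\lambda$ divided by the product of the hook lengths is an idempotent $e\in\zz_{(p)}[S_r]$, where $r=|\lambda|$.

The image of $e$ on $(\zz_{(p)}^{u'|v'})^{\otimes r}$ is a free direct summand, so its vanishing can be tested either mod $p$ or rationally. By the hook theorem \cite{BR}, it is non-zero if and only if $\lambda_{u'+1}\leq v'$, that is, $l\leq u'+\lfloor v'/(p-1)\rfloor$. This fails for $(u|v)$ and holds for $(u+1|v+1)$.
\end{proof}

\subsection{Rost motives}

In this subsection and the next one, $\alpha\in K^M_n(k)/p$ is a non-zero pure symbol with $n\geq 2$. If $p$ is odd, we assume that $\op{char}(k)=0$ and $\mu_p\subset k$. Let $Q_{\alpha}$ be the Pfister quadric of $\alpha$ for $p=2$, and the norm variety of Rost \cite{SJ} for odd $p$. It is smooth and projective, and it is anisotropic over $L$ exactly when $\alpha_L\neq 0$.

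Let $\sx$ be the suspension spectrum of the \v{C}ech simplicial scheme of $Q_{\alpha}$, and $\wsx=\Cone(\sx\to\one)$. These are complementary tensor idempotents, and $\wsx\wedge-$ is the localisation killing $(Q_{\alpha})_+$. Their motives will be denoted $\hii$ and $\whii$.

The compact objects of $\wsx\wedge\SH(k)$ and of $\whii\otimes\DM(k)$ will be called {\it $\alpha$-compact}. By \cite{Nee}, they form the idempotent completion of the quotient of $\SH(k)^c$, respectively $\DM(k)^c$, by the ideal generated by $Q_{\alpha}$. This has two consequences. First, for an $\alpha$-compact spectrum $N$, we have $N\oplus N[1]\cong A\wedge\wsx$ with $A$ compact. Second, if $\alpha_L\neq 0$, then by (N2) the functor $\Phi_L$ is defined on $\alpha$-compact motives, with $\Phi_L(U\otimes\whii)=\Phi_L(U)$ for compact $U$.

For $p=2$, the cone in the following statement is a shift of the reduced Rost motive of \cite{Iso,BSPS}.

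\begin{prop}
\label{class-s}
There is a map $s:\whii(b)[a]\to\whii$ with $a>2b$, whose cone is compact in $\DM(k)$.
\end{prop}

\begin{proof}
We first find a compact $P$ and an exact triangle
\begin{equation}
\label{tri-P}
\hii(b)[a-1]\stackrel{g}{\longrightarrow}P\longrightarrow\hii,\qquad\text{with } a>2b>0 .
\end{equation}
Let $R$ be the Rost motive, a direct summand of $M(Q_{\alpha})$, and put $c=(p^{n-1}-1)/(p-1)$. For $p=2$, take $P=R$ and $(a,b)=(2c+1,c)$ -- see \cite[Theorem 4.4]{VoMil}. For odd $p$, by \cite[Sections 5, 6]{VoZl}, there are exact triangles
$$
R'(c)[2c]\to R\to\hii\qquad\text{and}\qquad\hii((p-1)c)[2(p-1)c]\to R\to R'.
$$
Let $P$ be the cone of the composition $R(c)[2c]\to R'(c)[2c]\to R$. The octahedron axiom gives (\ref{tri-P}) with $(a,b)=(2pc+2,pc)$.

Since $P\otimes\whii=0$, also $P^{\vee}\otimes\whii=0$. So there are no maps from shifted twists of $\whii$ to $P$, and $g$ extends to $T(b)[a-1]\to P$. The cone $P'$ of this extension is compact, with $P'\otimes\hii\cong\hii$ and $P'\otimes\whii\cong\whii(b)[a]$.

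Motivic cohomology of smooth simplicial schemes vanishes in negative weights. Hence the composition $P\to\hii\to T$ extends to $q:P'\to T$. For the same reason, $\Hom(\hii(b)[a],\hii)=0$. So an endomorphism of $\hii$ is determined by its restriction to $P$, and $q\otimes\hii$ is an isomorphism. Thus, the compact object $\Cone(q)$ coincides with the cone of $s=q\otimes\whii$.
\end{proof}

Any positive power of $s$ has the same two properties.

\subsection{Reduced Rost spectra}

We call a spectrum {\it finite cellular}, if it belongs to the thick subcategory generated by the spheres $S^{i,j}$.

\begin{prop}
\label{lift}
After replacing $s$ by a power with $a$ even, there are a finite cellular spectrum $Y$, a split surjection $\varepsilon:M(Y)\to T$ and a map $\sigma:S^{a,b}\wedge\wsx\to Y\wedge\wsx$, such that
\begin{itemize}
\item[$(1)$] $(\varepsilon\otimes id)\circ M(\sigma)=s$;
\item[$(2)$] $\Phi_L(M(\sigma))=0$, for every $L/k$ with $\alpha_L\neq 0$.
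\end{itemize}
\end{prop}

\begin{proof}
Consider $s$ as an element of the graded commutative ring $B=\pi_{*,*}(H\wedge\wsx)$. Define the {\it Chow degree} of an element of bidegree $(i,j)$ as $i-2j$, and let $I\subset B$ be the ideal generated by the elements of positive Chow degree. By (N4), $\Phi_L$ kills $I$ whenever $\alpha_L\neq 0$.

By \cite{VoOp} and \cite{HKO}, the motive $M(H)=H\wedge H$ is a direct sum of Tate motives. The summands are indexed by monomials in $\xi_i$ $(i\geq 1)$ and $\tau_i$ $(i\geq 0)$, square-free in the $\tau_i$. Here $\xi_i$ has Chow degree $0$ and $\tau_i$ has Chow degree $1$. We have $\tau_i^2=0$ for odd $p$, and
$$
\tau_i^2=\tau\xi_{i+1}+\rho\tau_{i+1}+\rho\tau_0\xi_{i+1}
$$
for $p=2$, where $\tau,\rho\in\pi_{*,*}(H)$ have Chow degrees $2$ and $1$. The functor $M$ gives a ring homomorphism
$$
\psi:B\longrightarrow B'=\pi_{*,*}(M(H)\otimes\whii),
$$
where $B'$ is a $B$-algebra through the second factor, free on the above monomials.

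In $\psi(s)$, the coefficient of any monomial in the $\xi_i$ alone has Chow degree $a-2b>0$. So, modulo $IB'$, the element $\psi(s)$ lies in the ideal generated by finitely many $\tau_i$. These have square zero modulo $IB'$. Hence, replacing $s$ by a large even power, we may assume that $\psi(s)\in IB'$. This means that $\psi(s)$ factors as
$$
\whii(b)[a]\stackrel{w}{\longrightarrow}W\otimes\whii\longrightarrow M(H)\otimes\whii,
$$
where $W\subset M(H)$ is a finite sum of Tate motives and all components of $w$ are in $I$. In particular, $\Phi_L(w)=0$.

The spectrum $H$ is cellular \cite[Proposition 8.1]{Hoy}, so it is a filtered colimit of finite cellular spectra $Y$. By compactness, for a sufficiently large $Y$ the following hold:
\begin{itemize}
\item the unit $\one\to H$ lifts to $Y$;
\item the class $s$ lifts to a map $\sigma:S^{a,b}\wedge\wsx\to Y\wedge\wsx$;
\item the inclusion $W\to M(H)$ lifts to a map $\iota:W\to M(Y)$;
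\item the maps $M(\sigma)$ and $(\iota\otimes id)\circ w$, which agree in the colimit, are equal.
\end{itemize}
The last condition gives (2). Let $\varepsilon$ be adjoint to $Y\to H$. It is split by the unit, and (1) holds by adjunction.
\end{proof}

The next lemma allows us to recognise compact spectra by their motives.

\begin{lem}
\label{compactness}
Let $N$ be an $\alpha$-compact spectrum such that $M(N)$ is compact in $\DM(k)$. Then $N\wedge\Theta$ is compact in $\SH(k)$.
\end{lem}

\begin{proof}
Choose a compact $A$ with $A\wedge\wsx\cong N\oplus N[1]$, and put $G=A\wedge\Theta\wedge\sx$. It is enough to show that the last map of the exact triangle
$$
G\longrightarrow A\wedge\Theta\longrightarrow A\wedge\Theta\wedge\wsx\longrightarrow G[1]
$$
is zero, as then $N\wedge\Theta$ is a direct summand of $A\wedge\Theta$. We will show that $\Hom(J,G)=0$, for every $J\in\wsx\wedge\SH(k)$.

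The triangle shows that $M(G)$ is compact. It is killed by $\whii$, hence so is its dual. Therefore, for all $i\geq 0$ and all such $J$,
$$
\Hom_{\SH}(J,H^{\wedge(i+1)}\wedge G)=\Hom_{\DM}(M(J)\otimes M(G)^{\vee},M(H)^{\otimes i})=0 .
$$
By \cite[Theorem 2.3]{BO}, for a bounded below spectrum $G$, the totalisation of $H^{\wedge(\bullet+1)}\wedge G$ is the $(p,\eta)$-completion of $G$. Our $G$ is bounded below, and it is complete since $p$ and $\eta$ are nilpotent on it. So the mapping spectrum from $J$ to $G$ is a limit of zero spectra.
\end{proof}

\begin{thm}
\label{rost-spectrum}
There is a compact spectrum $N_{\alpha}\in\SH(k)^c$ with $N_{\alpha}\wedge(Q_{\alpha})_+=0$, such that, for any extension $L/k$,
$$
(N_{\alpha})_L=0\quad\Leftrightarrow\quad\Phi_L(M(N_{\alpha}))=0\quad\Leftrightarrow\quad\alpha_L=0 .
$$
\end{thm}

\begin{proof}
Take $s,Y,\varepsilon,\sigma$ from Proposition \ref{lift}. Write $M(Y)=T\oplus Y'$, where $Y'$ is the kernel of $\varepsilon$. By (N4), $t(Y')$ is a sum of Tate objects, of some size $(u|v)$. Let $e\in\zz_{(p)}[S_r]$ be the corresponding idempotent of Lemma \ref{smith}. Put
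$$
C=\Cone(\sigma),\qquad N=e\cdot\big(C^{\wedge r}\wedge\Cone(p)\big),\qquad N_{\alpha}=N\wedge\Theta .
$$
Here $e$ acts because integers prime to $p$ are invertible on $\Cone(p)$. The spectrum $N$ is $\alpha$-compact. In particular, it is killed by $(Q_{\alpha})_+$. Both $M(N)$ and $M(N_{\alpha})$ are finite non-empty sums of shifted twists of
$$
D=e\cdot M(C)^{\otimes r}.
$$

Let us show that $D$ is compact in $\DM(k)$. By Proposition \ref{lift}(1), there is an exact triangle
$$
Y'\otimes\whii\stackrel{j}{\longrightarrow}M(C)\longrightarrow K,
$$
where $K=\Cone(s)$ is compact and $K\otimes\whii=K$. So the cone of $j^{\otimes r}$ is a finite extension of the objects $K^{\otimes i}\otimes (Y')^{\otimes(r-i)}$ with $i\geq 1$, and is compact. The map $j^{\otimes r}$ commutes with $e$, so the cone of
$$
\big(e\cdot(Y')^{\otimes r}\big)\otimes\whii\longrightarrow D
$$
is a direct summand of $\Cone(j^{\otimes r})$. But $e\cdot(Y')^{\otimes r}=0$, since its weight complex vanishes by the choice of $e$. Thus $D$ is compact. By Lemma \ref{compactness}, so is $N_{\alpha}$.

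Suppose that $\alpha_L\neq 0$. By Proposition \ref{lift}(2),
$$
\Phi_L(M(C))\cong\Phi_L(Y')\oplus T\oplus T(b)[a+1].
$$
As $a$ is even, this has size $(u+1|v+1)$. Hence $\Phi_L(D)\neq 0$, and so $\Phi_L(M(N_{\alpha}))\neq 0$.

Suppose that $\alpha_L=0$. Then $T$ is a direct summand of $M(Q_{\alpha})_L$, so $M(N_{\alpha})_L=0$. By Lemma \ref{conserv}, $(N_{\alpha})_L=0$.
\end{proof}

We call $N_{\alpha}$ a {\it reduced Rost spectrum} of $\alpha$.

\subsection{Passing to the ground field}

The symbols we need live over extensions of $k$. The following version of Vishik's co-algebra argument \cite[Proposition 2.6]{BSPS} brings test spectra down to $k$.

\begin{prop}
\label{descent}
Let $L/k$ be any field extension. Let $U\in\DM(k)^c$ and $N\in\SH(L)^c$ satisfy $M(N)\otimes U_L=0$. Then there is $N'\in\SH(k)^c$ with $M(N')\otimes U=0$ and $N\in\la N'_L\ra$.
\end{prop}

\begin{proof}
As $k$ is perfect, $L$ is a filtered union of smooth $k$-algebras. By continuity \cite[Section 4.3]{CD}, there are a smooth affine $\pi:S\to\op{Spec}(k)$ with an $L$-point and a dualisable compact $\mathcal{N}\in\SH(S)$, such that $\mathcal{N}_L\cong N$ and $M(\mathcal{N})\otimes\pi^*U=0$. Put
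$$
N'=\pi_{\#}(\mathcal{N}^{\vee}\wedge\mathcal{N}).
$$
This spectrum is compact, and $M(N')\otimes U=0$ by the projection formula.

By adjunction, the evaluation $\mathcal{N}^{\vee}\wedge\mathcal{N}\to\pi^*\one$ factors through $\pi^*N'$. So the split surjection $N\wedge N^{\vee}\wedge N\to N$ factors through $N\wedge N'_L$, and $N$ is a direct summand of the latter.
\end{proof}

\section{Minimality of isotropic ideals}
\label{three}

For an extension $F/k$, let $\fa_{p,F}\subset\DM(k)^c$ consist of those $U$ for which $U_{\wt{F}}$ lies in the thick tensor ideal generated by the motives of anisotropic smooth projective varieties.

We need the comparison of isotropic and numerical equivalence. In characteristic zero, this is the main result of \cite{INCHKm} for Chow groups. We include a proof in order to cover positive characteristic. Its ingredients (Steenrod operations, deformation to the normal cone and generic sections) come from Vishik's work.

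\begin{lem}
\label{cycles}
Let $X$ be a smooth projective variety over $L$ and $x\in\Ch(X)$ be numerically trivial. Then, over a rational extension of finite transcendence degree, $x$ is a push-forward from an anisotropic smooth projective variety.
\end{lem}

\begin{proof}
We may assume that $X$ is connected and $x$ is homogeneous.

\smallskip\noindent
{\it Step 1. There are a smooth projective $Z$ and $f:Z\to X$ with $f_*[Z]=x$, such that the degree map vanishes on the subring $A\subset\Ch(Z)$ generated by $f^*\Ch(X)$ and the Chern classes of $T_Z$.}

The total reduced power operation $P$ is a ring automorphism of $\Ch(X)$. By the Wu formula \cite{Bro}, there is an invertible $w\in\Ch(X)$ with $\deg(P(y)\cdot w)=\deg(y)$ for all $y$. Hence
$$
\deg(P(x)\cdot y)=\deg(x\cdot P^{-1}(yw^{-1}))=0 .
$$
So reduced powers preserve numerical triviality. As the Bockstein vanishes on Chow groups, so do all motivic Steenrod operations of bidegree $(2j,j)$.

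By the Hopkins--Morel--Hoyois theorem \cite{Hoy}, $\MGL^{2*,*}(X)\otimes_{\laz}\zz_{(p)}=\op{CH}^*(X)_{(p)}$. The latter group is spanned by the images of smooth projective varieties, by Gabber's alterations of degree prime to $p$ \cite{IT}. The Lazard ring $\laz$ is also spanned by classes of such varieties. By the graded Nakayama lemma, $\MGL^{2*,*}(X)_{(p)}$ is spanned by the classes $f_*(1)$ of maps from smooth projective varieties.

Lift $x$ to an element $z$ of the direct summand $\BP^{2*,*}(X)$ of this group \cite{Vez}. Modulo $p$, we can write $z=f_*(1)$, for some $f:Z\to X$ with $Z$ equidimensional and possibly disconnected. Let $c$ be a monomial of degree $j$ in Chern classes. Then $f_*c(f^*T_X-T_Z)$ is the image of $z$ under the map $\MGL_{(p)}\to\Sigma^{2j,j}H$ corresponding to $c$ by the Thom isomorphism. But $H^{*,*}(\BP)$ is generated by the Thom class over the Steenrod algebra \cite[Section 6]{Hoy}. So this image is a Steenrod operation applied to $x$, and is numerically trivial. The claim follows from the projection formula.

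\smallskip\noindent
{\it Step 2. The class $x$ is the push-forward of a numerically trivial top Chern class of a vector bundle on a smooth projective variety.}

Embed $Z$ into $\pp^N$ by the $p$-th power of a very ample line bundle, so that the hyperplane class vanishes in $\Ch(Z)$. Let $\nu$ be the normal bundle of $Z$ in $X\times\pp^N$. For large $i$, the bundle $\nu(i)$ is the pull-back of the universal quotient bundle $\mathcal{Q}$ under a map from $Z$ to a Grassmannian $Gr$. It has the same Chern classes mod $p$ as $\nu$.

Now embed $Z$ into $X'=X\times\pp^N\times Gr$, with normal bundle $\nu'$ of rank $d$. The bundle $V=\mathcal{Q}\oplus T_{Gr}$ on $X'$ has rank $d$, and $V|_Z$ has the same Chern classes mod $p$ as $\nu'$. The image of $\Ch(X')$ in $\Ch(Z)$ lies in $A$, so $[Z]$ is numerically trivial on $X'$.

Let $X''$ be the blow-up of $X'\times\pp^1$ along $Z\times 0$, with the exceptional divisor $\Delta=\pp(\nu'\oplus\mathcal{O})$. The strict transform of $Z\times\pp^1$ meets $\Delta$ in the zero section, which is the zero locus of a regular section of $\nu'\otimes\mathcal{O}(-\Delta)|_{\Delta}$. Hence, in $\Ch(X'')$,
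$$
[Z\times\infty]=[\Delta]\cdot c_d(V(-\Delta))=c_{d+1}(W),\qquad\text{where } W=\mathcal{O}(\Delta)\oplus V(-\Delta).
$$
This class is numerically trivial, being the push-forward of $[Z]$ from $X'\times\infty$. Its push-forward to $X$ is $x$.

\smallskip\noindent
{\it Step 3. Such a top Chern class is represented by an anisotropic variety.}

Twisting $W$ by the $p$-th power of a sufficiently ample line bundle, we keep its Chern classes mod $p$ and make its global sections generate $1$-jets. Let $\Gamma$ be the affine space of these sections. The zero locus $Z'$ of the generic section is smooth and projective over $L(\Gamma)$, and represents $c_{d+1}(W)$.

The variety $Z'$ is the generic fibre over $\Gamma$ of the incidence variety $\{(\gamma,y)\,|\,\gamma(y)=0\}$, which is a vector bundle over $X''$. So the pull-back $\Ch(X'')\to\Ch(Z')$ is surjective. Thus the degree of any zero-cycle on $Z'$ has the form $\deg(y\cdot c_{d+1}(W))$ with $y\in\Ch(X'')$, and is zero mod $p$.
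\end{proof}

\begin{prop}
\label{numerical}
For $U\in\DM(k)^c$, the following conditions are equivalent:
\begin{itemize}
\item[$(1)$] $U\in\fa_{p,F}$;
\item[$(2)$] $\Phi_F(U)=0$;
\item[$(3)$] $U_L\in\la M(X)\ra$, for some rational extension $L/F$ of finite transcendence degree and some anisotropic smooth projective $X/L$.
\end{itemize}
In particular, the ideal $\fa_{p,F}$ is prime.
\end{prop}

\begin{proof}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ follow from (N2) and (N3).

Assume (2). Lifting a contraction of $\Phi_F(U)$, we find a homotopy $h$ on the complex $t(U_F)$ such that the finitely many components of $id-dh-hd$ are numerically trivial. Apply Lemma \ref{cycles} to each of them. We get $L$ and an anisotropic $X$ as in (3), such that all these components factor through sums of Tate twists of $M(X)$.

The ideal $\la M(X)\ra$ is generated, as a thick subcategory, by Chow motives. So the quotient of $\DM(L)^c$ by it inherits a bounded weight structure \cite[Section 8.1]{Bon}. The weight complex of $U_L$ is contractible there, hence $U_L$ is zero in the quotient. This gives (3). The last claim is (N1).
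\end{proof}

For $p=2$, we can now exhaust an isotropic ideal by annihilators of spectra. Write $A^{\perp}$ for the ideal of compact motives killed by $A\otimes-$.

\begin{prop}
\label{annihilators}
Let $p=2$ and $F/k$ be any extension. Then
$$
\fa_{2,F}=\bigcup_{N}M(N)^{\perp},
$$
where $N$ runs over the objects of $\SH(k)^c$ with $M(N)\notin\fa_{2,F}$.
\end{prop}

\begin{proof}
The right side is contained in the left one, as $\fa_{2,F}$ is prime. Let $U\in\fa_{2,F}$, and take $L$ and $X$ from Proposition \ref{numerical}(3).

Vishik's theorem \cite[Theorem 1.1]{VPS}, valid in any characteristic other than $2$, provides a purely transcendental extension $L(A)/L$ and a pure symbol $\alpha\in K^M_*(L(A))/2$ with the following property: for every $L'/L$, the symbol vanishes over $L'(A)$ if and only if $X_{L'}$ is isotropic. Replace $L$ by $L(A)$. Then $\alpha\neq 0$, and $\alpha$ vanishes over the function field of each component $X_i$ of $X$. Multiplying it by new variables, we may assume that its degree is at least $2$.

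So there are rational maps $X_i\dashrightarrow Q_{\alpha}$. The closures of their graphs split the projections $M(X_i)\otimes M(Q_{\alpha})\to M(X_i)$. Hence $U_L\in\la M(Q_{\alpha})\ra$.

By Theorem \ref{rost-spectrum}, we have $M(N_{\alpha})\otimes U_L=0$ and $\Phi_L(M(N_{\alpha}))\neq 0$. Proposition \ref{descent} gives $N\in\SH(k)^c$ with $U\in M(N)^{\perp}$ and $N_{\alpha}\in\la N_L\ra$. The latter forces $\Phi_L(M(N))\neq 0$. Since $L/F$ is rational, $M(N)\notin\fa_{2,F}$.
\end{proof}

For an intermediate ring $E$, denote by $\fa^E_{p,F}$ the prime ideal of compact $E$-modules $U$ with $H\otimes_EU\in\fa_{p,F}$. For $E=\one$ we denote it by $\fa_{(p,\infty),F}$. In characteristic zero, this agrees with the notation of Du and Vishik, by \cite[Theorem 1.1(3)]{DV}.

\begin{thm}
\label{main}
Let $k$ be a field of characteristic not $2$ and $F/k$ be any extension. Then the isotropic point $\fa_{(2,\infty),F}$ is closed in $\op{Spc}(\SH(k)^c)$. More generally, for every intermediate ring $E\to H\ff_2$, the point $\fa^E_{2,F}$ is closed in the Balmer spectrum of compact $E$-modules.
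\end{thm}

\begin{proof}
The closure of a point consists of the primes contained in it \cite[Proposition 2.9]{Bal}. Let $\mathfrak{b}\subset\fa^E_{2,F}$ be a prime and $U\in\fa^E_{2,F}$.

By Proposition \ref{annihilators}, there is a compact spectrum $N$ with $M(N)\notin\fa_{2,F}$ and $H\otimes_E(U\wedge N)=0$. Both properties persist if we replace $N$ by $N\wedge\Theta$. After this replacement, Lemma \ref{conserv} gives
$$
U\otimes_E(E\wedge N)=U\wedge N=0 .
$$
The module $E\wedge N$ is not in $\fa^E_{2,F}$, so it is not in $\mathfrak{b}$. Hence $U\in\mathfrak{b}$, and $\mathfrak{b}=\fa^E_{2,F}$.
\end{proof}

Taking $E=\MGL$, $H\zz$ and $H\ff_2$, we obtain:

\begin{cor}
Over any field of characteristic not $2$, the isotropic points of characteristic $2$ are closed in the Balmer spectra of compact $\MGL$-modules, of $\DM(k;\zz)^c$ and of $\DM(k;\ff_2)^c$.
\end{cor}

The points of finite height behave in the opposite way. Let $\op{char}(k)=0$ and $1\leq m<\infty$. By \cite[Section 3]{DV}, a compact spectrum $U$ belongs to the prime $\fa_{(p,m),F}$ if and only if $v_m$ is nilpotent on $\MGL\wedge U_{\wt{F}}$ after the $K(p,m)$-anisotropic varieties are killed. In that localisation of $\MGL$-modules both $p$ and $\eta$ are zero, so $\Theta\notin\fa_{(p,m),F}$.

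\begin{prop}
\label{finite-height}
For any prime $p$, any $1\leq m<\infty$ and any $F/k$, the point $\fa_{(p,m),F}$ is not closed.
\end{prop}

\begin{proof}
We first construct a spectrum $J\in\fa_{(p,m),F}$ whose motive is a non-zero sum of Tate motives (compare with the test spaces of \cite{DV}).

Rescale $v_m$ by a unit of $\zz_{(p)}$ to make it integral. It is then a map $S^{2d,d}\to\MGL$, where $d=p^m-1$. It is killed by $M$, as its Chern numbers are divisible by $p$. So it lifts to a map $\sigma:S^{2d,d}\to Y$ with $M(\sigma)=0$, where $Y\to\MGL$ is the Thom spectrum over a sufficiently large finite Grassmannian. The kernel $Y'$ of the multiplication $\MGL\wedge Y\to\MGL$ is a sum of some number $u$ of modules $\Sigma^{2i,i}\MGL$.

Put $C=\Cone(\sigma)$. Then $M(C)$ is a sum of Tate motives of size $(u+1|1)$, and there is an exact triangle
$$
Y'\longrightarrow\MGL\wedge C\longrightarrow\MGL/v_m .
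$$
Take $e$ from Lemma \ref{smith} for $(u|0)$ and put $J=e\cdot(C^{\wedge r}\wedge\Cone(p))$. Its motive is a non-zero sum of Tate motives. On the other hand, $\MGL\wedge C$ becomes isomorphic to $Y'$ after inverting $v_m$, so $\MGL\wedge J$ becomes zero. By compactness, $v_m$ is nilpotent on $\MGL\wedge J$, and so $J\in\fa_{(p,m),F}$.

Let $N\notin\fa_{(p,m),F}$ be compact. Then $N\wedge\Theta\neq 0$, as our ideal is prime. So $M(N)\neq 0$ by Lemma \ref{conserv}, and $J^{\wedge i}\wedge N\neq 0$ for all $i\geq 0$. Thus the multiplicative family of all such products does not contain zero. By \cite[Lemma 2.2]{Bal}, some prime is disjoint from it. This prime is contained in $\fa_{(p,m),F}$ and does not contain $J$.
\end{proof}

\begin{cor}
Over a field of characteristic zero, the isotropic Morava point $\fa_{(2,m),F}$ is closed if and only if $m=\infty$.
\end{cor}

\begin{rem}
\label{odd}
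The assumption $p=2$ was used only to produce the symbol $\alpha$ in Proposition \ref{annihilators}. Let $p$ be odd and $\op{char}(k)=0$. Suppose that, for every anisotropic smooth projective $X$ over an extension of $k$, some non-zero pure symbol mod $p$ over a purely transcendental extension vanishes at the generic points of $X$. This is expected in \cite{VPS}; see also \cite[Question 3.9]{Iso}. Then Theorem \ref{main} holds for $p$.

Indeed, we may adjoin $\mu_p$ to $F$, since this does not change the point $\fa_{p,F}$ \cite[Theorem 5.13]{INCHKm}. The proof above then applies, with the graphs of rational maps replaced by the closures of zero-cycles of degree $1$ mod $p$ on $(Q_{\alpha})_{L(X_i)}$.
\end{rem}

We finish with two questions which our method leaves open.

\begin{que}
\begin{itemize}
\item[$(1)$] Does the map $\op{Spc}(\DM(k;\ff_p)^c)\to\op{Spc}(\SH(k)^c)$ send every closed point to a closed point?
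\item[$(2)$] Which closed points lie in the closure of $\fa_{(p,m),F}$, for finite $m$?
\end{itemize}
\end{que}

\end{document}
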